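\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\Nb}{\overline N}
\newcommand{\nn}{\mathfrak n}

\title[Four-Point Picard Theorem for Moving Targets]{The Four-Point Picard Theorem for Moving Targets of Arbitrary Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

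\begin{document}

\begin{abstract}
Ren and Zhao proved that a nonconstant entire slice regular function cannot omit four affinely independent quaternions. We replace these four values and $\infty$ by five semiregular functions, with no condition on their growth. Up to a logarithmic error, the characteristic of every cross-ratio formed from the targets and a sixth function is at most an absolute constant times one reduced counting function. It counts the points where two of the functions collide or the Gram determinant of the targets vanishes. An exact criterion for five small functions to be exceptional follows. In contrast with the complex case, collisions alone do not suffice: seven functions in general position can have disjoint graphs and nonconstant cross-ratios. Collisions do suffice once the number of functions exceeds an absolute bound.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

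Picard's theorem survives when the omitted values move. Four meromorphic functions on $\CC$ with disjoint graphs have constant cross-ratio, and Nevanlinna's Second Main Theorem bounds the characteristic of any cross-ratio by the number of collisions. For slice regular functions, the following is known about constant targets.

\begin{theorem}[Ren--Zhao]\label{thm:rz}
Let $a_0,a_1,a_2,a_3\in\HH$ be affinely independent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item An entire slice regular function which omits these values is constant.
\item Let $f$ be slice regular for large $|q|$, with an essential singularity at infinity. Counted with full multiplicity, the four values satisfy $\sum_jN(r,a_j)\ge(c-o(1))T(r,f)$ outside a set of finite measure, where $c>0$ is absolute.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorem~1.2]{RZ1}, which sharpens the five-point theorem of Bisi--Winkelmann \cite{BW}. Part (ii) is contained in \cite[Theorem~1.2]{RZ2}. Hu and Luan \cite{HL} prove a Second Main Theorem of Cartan type, also for constant targets, under a general position condition which depends on $f$.

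To treat moving targets, let $\Omega$ be $\HH$ or $\{|q|>\rho\}$, and let $D\subset\CC$ be the corresponding plane domain. Let $\cS$ consist of the semiregular functions on $\Omega$ and the constant $\infty$. A function $a\ne\infty$ has a meromorphic stem $A$ on $D$ with values in $\CC^4$. Write $\langle\cdot,\cdot\rangle$ for the standard bilinear form on $\CC^4$. Choose $\lambda_a$ so that the components of
\[
\widehat a=\lambda_a\bigl(1,A,\langle A,A\rangle\bigr)
\]
are holomorphic and have no common zero. Put
\[
\Gamma(a,b)=\lambda_a\lambda_b\langle A-B,A-B\rangle,\qquad
\Gamma(a,\infty)=\Gamma(\infty,a)=\lambda_a,
\]
and $\Gamma(\infty,\infty)=0$. For $a\ne b$, the zero set $Z(a,b)$ of $\Gamma(a,b)$ is the set of \emph{collisions}. For regular functions it records the spheres on which $a(q)=b(q)$ has a solution. The \emph{cross-ratio} of four distinct elements of $\cS$ is
\[
\chi(a,b,c,d)=\frac{\Gamma(a,c)\Gamma(b,d)}{\Gamma(a,d)\Gamma(b,c)}.
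\]
On the real axis it is the squared modulus of the quaternionic cross-ratio. Five elements $a_0,\dots,a_4$ are \emph{independent} if
\[
\cV=\det\bigl(\Gamma(a_i,a_j)\bigr)_{0\le i,j\le4}\not\equiv0.
\]
When $a_4=\infty$, this means that $a_0(x),\dots,a_3(x)$ are finite and affinely independent at some real point $x$.

Below, $T(r,a)$ is the sum of the Nevanlinna characteristics of the components of $A$, and $T(r,\infty)=0$. The counting function $\Nb(r,Z)$ counts each point of $Z$ once. The sign $\|$ means that an estimate holds outside a set of radii of finite measure. This set and the constant in $O(\log r)$ may depend on the functions. Our main result is as follows.

\begin{theorem}[Moving targets of arbitrary growth]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $a_0,\dots,a_4\in\cS$ be independent, let $f\in\cS$ be different from them, and put
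\[
Z=\bigcup_jZ(f,a_j)\ \cup\ \bigcup_{i<j}Z(a_i,a_j)\ \cup\ \{\cV=0\}.
\]
Then every cross-ratio $\chi$ of four of the six functions satisfies
\begin{equation}\label{eq:main}
T(r,\chi)\le C\,\Nb(r,Z)+O(\log r)\quad\|.
\end{equation}
\end{theorem}

The characteristics of the targets do not occur on the right. The case $Z=\varnothing$ gives a rigidity statement, which for constant targets is Theorem~\ref{thm:rz}(i).

\begin{corollary}[Picard theorem for entire targets]\label{cor:picard}
Let $a_0,\dots,a_3$ be entire slice regular functions whose values are affinely independent at every point of $\HH$. There is an entire slice regular function $b$, depending only on the targets, such that every entire slice regular $f$ with $f(q)\ne a_j(q)$ for all $q$ and $j$ has the form
\[
f=a_0+\sum_{j=1}^3t_j(a_j-a_0)+t_4b,\qquad t_1,\dots,t_4\in\RR.
\]
\end{corollary}

The next consequence extends Theorem~\ref{thm:rz}(ii) to moving targets and to functions with poles, and it discards all multiplicities.

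\begin{corollary}[Five-function inequality]\label{cor:five}
There is an absolute constant $C$ such that, for $f,a_0,\dots,a_4$ as in Theorem~\ref{thm:main},
\[
T(r,f)\le C\sum_{j=0}^4\Bigl(\Nb\bigl(r,Z(f,a_j)\bigr)+T(r,a_j)\Bigr)+O(\log r)\quad\|.
\]
\end{corollary}

Independence is exactly the condition needed here.

\begin{corollary}[Exact criterion for small functions]\label{cor:exact}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Distinct $a_0,\dots,a_4\in\cS$ are dependent if and only if some further $f\in\cS$ satisfies
\[
\log r+T(r,a_j)+\Nb\bigl(r,Z(f,a_j)\bigr)=o(T(r,f))\qquad(0\le j\le4).
\]
\item Distinct slice regular polynomials $a_0,\dots,a_3$ have coplanar values at every real point if and only if there is a transcendental entire slice regular $f$ such that each $f-a_j$ has a bounded zero set.
\end{enumerate}
\end{corollary}

For instance, suppose that a transcendental entire function omits three noncollinear values whose plane does not contain $\RR$. Then it has an unbounded set of fixed points.

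The complex case suggests that the set $\{\cV=0\}$ in Theorem~\ref{thm:main} is superfluous. This is false, but it becomes true when there are enough targets. A family is in \emph{general position} if any five of its members are independent.

\begin{theorem}[Collisions alone]\label{thm:collisions}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are six entire slice regular functions which, together with $\infty$, form a family in general position with no collisions and with a transcendental cross-ratio.
\item There are absolute constants $n_0$ and $C$ such that \eqref{eq:main} holds for every cross-ratio of every family $a_0,\dots,a_{n-1}\in\cS$ in general position with $n\ge n_0$, where now $Z=\bigcup_{i<j}Z(a_i,a_j)$.
\end{enumerate}
\end{theorem}

We do not compute $C$, and we do not determine the least $n_0$. It is at least $8$ by part (i), and our upper bound is a Ramsey number.

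The complex statements reduce to constant targets by a moving M\"obius transformation. That reduction is unavailable here, because five points of $\HH\cup\{\infty\}$ have five real M\"obius moduli. Results for slowly moving divisors, such as those of Guo--Sun--Wang \cite{GSW2} and Ru--Wang \cite{RW}, assume that the targets are small and that the curve is suitably nondegenerate. Theorem~\ref{thm:main} makes neither assumption.

The proof sends $a_4$ to $\infty$ and treats all ten squared distances among the other five functions as unknowns. If \eqref{eq:main} fails for every $C$, a limiting argument makes them monomials over a field of elements of height zero. The squared volume of the target tetrahedron is then a monomial, and that of the full simplex is a monomial times a square. Consequently the simplex stays Euclidean when its edges vary exponentially, and the triangle inequality forces all exponents to agree.

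The square identity and the comparison of distances along real exponential curves are due to Ren and Zhao, for a fixed tetrahedron \cite{RZ1}, \cite[Lemma~3.1]{RZ2}. Recognizing a square through the common zeros of a polynomial and its derivative is the method of Corvaja--Zannier \cite{CZ} and Guo--Sun--Wang \cite{GSW1}, also used in \cite{RZ2}. Our bound for common zeros is an elementary truncated form of those in \cite{NWY,LW}. As in \cite{NWY}, it comes from an auxiliary polynomial vanishing to high order. Ultraproducts of normalized characteristics appear in the theory of globally valued fields \cite{BDHS}. From Nevanlinna theory we need only the First Main Theorem and the lemma on the logarithmic derivative.

Sections~\ref{sec:stem} and~\ref{sec:gram} contain the geometry of collisions and Gram determinants. Section~\ref{sec:limit} constructs the limit field, and Section~\ref{sec:laurent} determines the Laurent polynomials which are squares in it. The estimates are proved in Section~\ref{sec:proof}, and the corollaries and examples in Section~\ref{sec:examples}. Appendix~\ref{app} states the results quoted from the literature.

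\section{Stem functions and collisions}\label{sec:stem}

Let $\cM$ be the field of meromorphic functions $g$ on $D$ which are real-symmetric, that is, $g(\overline z)=\overline{g(z)}$. Identify $\HH$ with $\RR^4$ by the basis $1,\mathbf i,\mathbf j,\mathbf k$, and write $\mathrm i$ for the imaginary unit of $\CC$. The semiregular functions on $\Omega$ are those of the form
\[
a(x+yJ)=\operatorname{Re}A(x+\mathrm iy)+J\operatorname{Im}A(x+\mathrm iy),\qquad J\in\HH,\ J^2=-1,
\]
with $A\in\cM^4$. Real and imaginary parts are taken componentwise. The slice regular functions correspond to holomorphic stems; see \cite{GP,HL}.

On vectors $X=(X_0,\mathbf X,X_5)\in\CC\times\CC^4\times\CC$ consider the form
\[
[X,Y]=X_0Y_5+X_5Y_0-2\langle\mathbf X,\mathbf Y\rangle .
\]
We call $\widehat a$ the lift of $a$, and set $\widehat\infty=(0,0,1)$. The factor $\lambda_a$ exists by the Weierstrass theorem and is unique up to a zero-free holomorphic function. Its choice affects neither the cross-ratios nor the zero sets defined above.

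\begin{lemma}[Collision functions]\label{lem:collision}
The function $\Gamma(a,b)$ is holomorphic, and it is not identically zero if $a\ne b$. Every matrix $(\Gamma(a_i,a_j))$ has rank at most six. If $A$ and $B$ are holomorphic at $x+\mathrm iy$, then this point belongs to $Z(a,b)$ exactly when $a(x+yJ)=b(x+yJ)$ for some $J$.
\end{lemma}

\begin{proof}
We have $\Gamma(a,b)=[\widehat a,\widehat b]$, which gives holomorphy and the rank bound. On the real axis $\langle A-B,A-B\rangle=|a-b|^2$, which gives nonvanishing. The last assertion is \ref{E1} for $a-b$.
\end{proof}

Fix $a_4\in\cS$. If $a_4=\infty$, put $a^\circ=a$ for all $a$. Otherwise define a bijection $a\mapsto a^\circ$ of $\cS$ by
\[
A^\circ=\frac{A-A_4}{\langle A-A_4,A-A_4\rangle},\qquad a_4^\circ=\infty,\qquad\infty^\circ=0.
\]

\begin{lemma}[Inversion]\label{lem:inversion}
There are meromorphic functions $\epsilon_a$, with zeros and poles only at poles of $A_4$, such that
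\[
\Gamma(a^\circ,b^\circ)=\epsilon_a\epsilon_b\Gamma(a,b).
\]
With an absolute constant $C$,
\[
T(r,a^\circ)\le C\bigl(T(r,a)+T(r,a_4)\bigr)+O(\log r),
\]
and the same holds with $a$ and $a^\circ$ interchanged.
\end{lemma}

\begin{proof}
Assume $a_4\ne\infty$. The linear map
\begin{equation}\label{eq:linear}
X\longmapsto\bigl(X_5-2\langle\mathbf X,A_4\rangle+X_0\langle A_4,A_4\rangle,\ \mathbf X-X_0A_4,\ X_0\bigr)
\end{equation}
preserves $[\cdot,\cdot]$ and sends $\widehat a$ to a multiple of $\widehat{a^\circ}$. Off the poles of $A_4$ it is holomorphic and invertible, so the multiplier has neither zeros nor poles there. The estimates follow from \ref{E2}, since the inversion and its inverse are given by fixed rational formulas.
\end{proof}

\begin{lemma}[Independence]\label{lem:independence}
Let $a_0,\dots,a_4$ be distinct, and let $B_i$ be the stem of $a_i^\circ$ for $i\le3$. The following are equivalent:
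\begin{enumerate}[label=\textup{(\roman*)}]
\item $a_0,\dots,a_4$ are independent;
\item $B_1-B_0$, $B_2-B_0$, $B_3-B_0$ are linearly independent over $\cM$;
\item the five lifts are linearly independent over the meromorphic functions.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:linear} we may take $a_4=\infty$. Then (ii) and (iii) both say that the matrix with columns $B_i-B_0$ has a nonzero minor of order three. Up to a nonzero factor, $\cV$ is the Cayley--Menger determinant of $B_0,\dots,B_3$, which equals
\begin{equation}\label{eq:cm}
8\det\bigl(\langle B_i-B_0,B_j-B_0\rangle\bigr)_{1\le i,j\le3}.
\end{equation}
This is eight times the sum of the squares of those minors, and the minors are real on the real axis.
\end{proof}

\section{The two Gram determinants}\label{sec:gram}

Let $a_0,\dots,a_{n-1}\in\cS$ be distinct, with $n\ge6$, and write $\Gamma_{ij}=\Gamma(a_i,a_j)$. For $i\ne4$ let $B_i$ be the stem of $a_i^\circ$, and put $\delta=\langle B_1-B_0,B_1-B_0\rangle$. For $i,j\ne4$ define
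\begin{equation}\label{eq:G}
d_{ij}=\frac{\langle B_i-B_j,B_i-B_j\rangle}{\delta},\qquad
G_{ij}=\frac{d_{0i}+d_{0j}-d_{ij}}2.
\end{equation}
Thus $d_{01}=1$ and $\delta G_{ij}=\langle B_i-B_0,B_j-B_0\rangle$. For $p\ge5$ put
\begin{gather}
\Delta=\det(G_{ij})_{i,j\in\{1,2,3\}},\qquad
\Delta_p=\det(G_{ij})_{i,j\in\{1,2,3,p\}},\label{eq:Delta}\\
\tau_p=\delta^{-2}\det(B_1-B_0,B_2-B_0,B_3-B_0,B_p-B_0).\notag
\end{gather}
All these functions belong to $\cM$.

\begin{proposition}[Distance and volume identities]\label{prop:identities}
With $\mu=\Gamma_{04}\Gamma_{14}/\Gamma_{01}$,
\begin{equation}\label{eq:identities}
d_{ij}=\frac{\mu\,\Gamma_{ij}}{\Gamma_{i4}\Gamma_{j4}},\qquad
8\Delta=\frac{\mu^3\,\cV}{\prod_{i=0}^3\Gamma_{i4}^2},\qquad
\Delta_p=\tau_p^2.
\end{equation}
The functions $d_{ij}$ with $i\ne j$ generate the same multiplicative group as the cross-ratios of the family.
\end{proposition}

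\begin{proof}
The right sides of the first two identities do not change when each $\Gamma_{ij}$ is multiplied by $\epsilon_i\epsilon_j$. By Lemma~\ref{lem:inversion} we may therefore assume that $\Gamma_{i4}=1$ and $\Gamma_{ij}=\langle B_i-B_j,B_i-B_j\rangle$ for $i,j\ne4$. Then $\mu=1/\delta$, and the two identities are \eqref{eq:G} and \eqref{eq:cm}. The third holds because the Gram determinant of four vectors in $\cM^4$ is the square of their determinant.

The first identity expresses every cross-ratio as a Laurent monomial in the $d_{ij}$. It also shows that $d_{ij}/d_{ik}$ is a cross-ratio for distinct $i,j,k$. Since $d_{01}=1$, each $d_{ij}$ with $i\ne j$ is a product of at most two cross-ratios.
\end{proof}

The real input of the proof is the following lemma.

\begin{lemma}[Exponential simplices]\label{lem:simplex}
For distinct $i,j\in\{0,1,2,3,p\}$ let $d_{ij}(s)=d_{ji}(s)=c_{ij}e^{\beta_{ij}s}$, where $c_{ij}>0$ and $\beta_{ij}\in\RR$, and let $d_{ii}=0$. Define $G_{ij}(s)$, $\Delta(s)$ and $\Delta_p(s)$ as in \eqref{eq:G} and \eqref{eq:Delta}. Suppose that $(G_{ij}(0))_{1\le i,j\le3}$ is positive definite and that
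\[
\Delta(s)\ne0,\qquad\Delta_p(s)\ge0\qquad(s\in\RR).
\]
Then all $\beta_{ij}$ are equal.
\end{lemma}

\begin{proof}
The matrix $(G_{ij}(s))_{1\le i,j\le3}$ is never singular, so it stays positive definite. Its Schur complement in the matrix of order four is $\Delta_p(s)/\Delta(s)\ge0$. The larger matrix is therefore positive semidefinite. Hence, for every $s$, the numbers $\sqrt{d_{ij}(s)}$ are the distances among five points of $\RR^4$.

Suppose that the three exponents of some triangle are not all equal. Then one of them is strictly larger than both others or strictly smaller than both others. As $s\to+\infty$ or $s\to-\infty$, the corresponding side eventually exceeds the sum of the other two, which is impossible. So any two edges with a common vertex have the same exponent.
\end{proof}

\section{The limit field}\label{sec:limit}

Fix $r_0>1$ with $\{|z|\ge r_0\}\subset D$. All counting functions are taken over $r_0\le|z|\le r$, a point $z$ having weight $\log(r/|z|)$, and $T(r,g)=m(r,g)+N(r,g)$. For $D=\CC$ this changes the usual definitions by $O(\log r)$.

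Let $t$ be a fixed integer. For each $\nu\ge1$ suppose that we are given a domain $D_\nu$ as above, with its own $r_0$, a locally finite set $Z_\nu\subset D_\nu$, and real-symmetric meromorphic functions $w_{1,\nu},\dots,w_{t,\nu}$ on $D_\nu$. Put $T_\nu(r)=\sum_iT(r,w_{i,\nu})$. We assume that the estimate
\begin{equation}\label{eq:false}
T_\nu(r)\le\nu\,\Nb(r,Z_\nu)+O(\log r)\quad\|
\end{equation}
is \emph{false} for every $\nu$.

Let $\mathcal K_\nu$ be the field generated over $\QQ$ by the $w_{i,\nu}$ and all their derivatives. Fix a nonprincipal ultrafilter on the positive integers. The words ``almost all $\nu$'' and the symbol $\lim$ refer to it. Sequences $(g_\nu)$ with $g_\nu\in\mathcal K_\nu$, identified when they agree for almost all $\nu$, form a differential field. Let $K$ be the differential subfield generated over $\QQ$ by the elements $w_i=(w_{i,\nu})$. It is countable.

Given radii $r_\nu$, define
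\[
h(g)=\lim\frac{T(r_\nu,g_\nu)}{T_\nu(r_\nu)},\qquad
\nn(E)=\lim\frac{\Nb(r_\nu,E_\nu)}{T_\nu(r_\nu)}
\]
for $g\in K$ and for sequences $E=(E_\nu)$ of locally finite sets. We call $E$ \emph{negligible} if $\nn(E)=0$. Finite unions of negligible sequences are negligible. By the zeros or poles of $g$ we mean the sequence of the zero sets or pole sets of the $g_\nu$.

\begin{proposition}[Limit height]\label{prop:height}
The radii can be chosen so that $h$ is finite on $K$ and the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sum_ih(w_i)=1$, and $(Z_\nu)$ is negligible.
\item $h(g_1\pm g_2)$ and $h(g_1g_2)$ are at most $h(g_1)+h(g_2)$. Also $h(g^j)=|j|h(g)$ for $g\ne0$ and $j\in\ZZ$.
\item If $g\ne0$ and $E$ consists of its zeros and poles, then $h(g'/g)=\nn(E)\le2h(g)$. If $g'=0$, then $h(g)=0$.
\item If $g\ne0$ and $g_\nu$ vanishes to order at least $L$ on $E_\nu$ for almost all $\nu$, then $L\,\nn(E)\le h(g)$.
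\item If $\Psi$ is a polynomial of degree at most $M$ whose coefficients have height zero, then $h(\Psi(g_1,\dots,g_\ell))\le M\sum_ih(g_i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Enumerate $K$ and fix a representing sequence for each element. Fix $\nu$. By \ref{E2} and \ref{E3}, the functions $g$ with $T(r,g)=O(T_\nu(r)+\log r)$ outside a set of finite measure form a differential field, and this field contains $\mathcal K_\nu$. So for each nonzero $g\in\mathcal K_\nu$ the quantity
\begin{equation}\label{eq:errors}
|T(r,1/g)-T(r,g)|+m(r,g'/g)
\end{equation}
is $O(\log^+T_\nu(r)+\log r)$ outside a set of finite measure.

Since \eqref{eq:false} is false, for every $M$ the inequality
\[
T_\nu(r)>\nu\,\Nb(r,Z_\nu)+M\log r
\]
holds on a set of infinite measure. Taking $M$ large, we find $r_\nu$ such that $T_\nu(r_\nu)\ge\nu$ and each of the following finitely many numbers is at most $T_\nu(r_\nu)/\nu$:
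\begin{itemize}
\item $\Nb(r_\nu,Z_\nu)$;
\item the value of \eqref{eq:errors} at $r_\nu$, for each nonzero function $g$ which is the $\nu$th term of one of the first $\nu$ elements of $K$;
\item $T(r_\nu,g)$, for those of these functions which are constant.
\end{itemize}

This gives (a). It also gives $h(1/g)=h(g)$ and $m(r_\nu,g_\nu'/g_\nu)/T_\nu(r_\nu)\to0$ for each $g\in K^*$, and $h(g)=0$ whenever $g'=0$. The elementary inequalities for the characteristic of a sum, a product and a positive power give (b), because $T_\nu(r_\nu)\to\infty$. The poles of $g_\nu'/g_\nu$ are simple and are exactly the zeros and poles of $g_\nu$, which gives (c). Part (d) follows from $L\Nb(r,E_\nu)\le T(r,1/g_\nu)$. For (e), pointwise estimates of moduli and of pole orders show that a polynomial with $k$ terms and coefficients $c_\alpha$ satisfies
\[
T\bigl(r,\Psi(g_1,\dots,g_\ell)\bigr)\le M\sum_iT(r,g_i)+\sum_\alpha T(r,c_\alpha)+\log k .
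\]
Finally, by (a)--(c) the elements of finite height form a differential field containing the $w_i$. Hence $h$ is finite on $K$.
\end{proof}

By (b) and (c), the set
\[
K_0=\{g\in K:h(g)=0\}
\]
is a differential subfield of $K$. It contains every $g$ with $g'=0$, and every $g$ which has a positive power in $K_0$.

\section{Quasi-units and Laurent squares}\label{sec:laurent}

Call $g\in K^*$ a \emph{quasi-unit} if $g'/g\in K_0$. By Proposition~\ref{prop:height}(c), this means that its zeros and poles are negligible. The quasi-units form a group $U\supset K_0^*$, and $U/K_0^*$ is torsion-free.

Given finitely many quasi-units, choose $u_1,\dots,u_\ell\in U$ whose classes are a basis of the subgroup they generate in $U/K_0^*$. Each of the given elements is then a \emph{monomial} $cu^m$, with $c\in K_0^*$ and $m\in\ZZ^\ell$. Put
\[
\cR=K_0[u_1^{\pm1},\dots,u_\ell^{\pm1}]\subset K.
\]
Differentiation multiplies each monomial by an element of $K_0$. The poles of any element of $\cR$ are negligible.

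\begin{lemma}[Borel lemma]\label{lem:borel}
The elements $u_1,\dots,u_\ell$ are algebraically independent over $K_0$. If $P\in\cR$ is nonzero and divides $P'$ in $\cR$, then $P$ is a monomial. In particular, every quasi-unit in $\cR$ is a monomial.
\end{lemma}

\begin{proof}
Suppose that some sum of monomials with distinct exponents vanishes, and take a shortest one. After dividing by a term, it reads $v_1+\dots+v_k+1=0$ with $k\ge1$. Its derivative is a shorter relation, so all $v_i'$ vanish. Then $v_1\in K_0^*$, although its exponent is nonzero. This contradicts the choice of the $u_i$.

Now let $P'=QP$ with $Q\in\cR$. Every exponent of $P'$ is an exponent of $P$. Comparing the highest and lowest degrees in each variable gives $Q\in K_0$. Thus every term $v$ of $P$ satisfies $v'=Qv$. The ratio of two terms has derivative zero and lies in $K_0$, so there is only one term.
\end{proof}

In particular, $\cR$ is a unique factorization domain whose units are the monomials.

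\begin{lemma}[Common zeros]\label{lem:gcd}
The common zeros of two nonzero coprime elements $P_1,P_2\in\cR$ are negligible.
\end{lemma}

\begin{proof}
Let $E$ denote the common zeros. Multiplying $P_i$ by a monomial changes $E$ only negligibly. We may therefore assume that $P_1,P_2$ are coprime polynomials in $u_1,\dots,u_\ell$, of degrees $e_1,e_2$. Let $V_M$ be the $K_0$-space of polynomials of degree at most $M$. It is stable under differentiation and has dimension $v(M)=\binom{M+\ell}{\ell}$. For $M\ge e_1+e_2$ put
\[
W_M=P_1V_{M-e_1}+P_2V_{M-e_2}.
\]
By coprimality the two summands intersect in $P_1P_2V_{M-e_1-e_2}$. Hence
\[
\dim V_M/W_M=v(M)-v(M-e_1)-v(M-e_2)+v(M-e_1-e_2).
\]
This is $O(M^{\ell-2})$, and it is zero if $\ell\le1$.

Fix an integer $L\ge1$, and choose $M$ so large that $LM\dim V_M/W_M<v(M)$. The conditions
\[
\Psi,\ \Psi',\ \dots,\ \Psi^{(k-1)}\in W_M
\]
define a subset $Y_k\subset V_M$, with $Y_0=V_M$. By the Leibniz rule $Y_k$ is a $K_0$-subspace, and the map $\Psi\mapsto\Psi^{(k)}\bmod W_M$ is $K_0$-linear on $Y_k$. Its kernel is $Y_{k+1}$. Each step thus lowers the dimension by at most $\dim V_M/W_M$, so $Y_{LM}$ contains some $\Psi\ne0$.

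Write $\Psi^{(k)}=Q_{1k}P_1+Q_{2k}P_2$ for $0\le k<LM$, with $Q_{ik}\in\cR$. These finitely many identities hold between the representing functions for almost all $\nu$. Remove from $E$ the poles of the $Q_{ik}$, which are negligible. At each remaining point $\Psi_\nu$ vanishes to order at least $LM$. Proposition~\ref{prop:height}(d),(e) gives
\[
LM\,\nn(E)\le h(\Psi)\le M\sum_ih(u_i).
\]
Since $L$ is arbitrary, $\nn(E)=0$.
\end{proof}

\begin{proposition}[Laurent squares]\label{prop:square}
If $P\in\cR$ is a square in $K$, then $P=QS^2$, where $S\in\cR$ and $Q$ is a monomial which is a square in $K$.
\end{proposition}

\begin{proof}
If $P=0$, take $Q=1$ and $S=0$. Otherwise write $P=QS^2$ with $Q$ squarefree in $\cR$. Then $Q=y^2$ for some $y\in K$.

Suppose that $Q$ is not a monomial. Then $Q'\ne0$ by Lemma~\ref{lem:borel}. Because $Q$ is squarefree, an irreducible common factor of $Q$ and $Q'$ would divide its own derivative, which the same lemma excludes. So $Q$ and $Q'$ are coprime. Every zero of $Q_\nu=y_\nu^2$ is a zero of $Q_\nu'$, so Lemma~\ref{lem:gcd} shows that the zeros of $Q$ are negligible. Its poles are negligible too. Thus $Q$ is a quasi-unit, and hence a monomial, a contradiction.
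\end{proof}

\section{Proof of the cross-ratio estimates}\label{sec:proof}

Fix $n\ge6$. Suppose that for each $\nu$ we have a family of $n$ distinct functions and a set $Z_\nu$ such that \eqref{eq:main} fails with $C=\nu$ for some cross-ratio. Let $w_{1,\nu},\dots,w_{t,\nu}$ list, in a fixed order, all cross-ratios of the family and all functions $\tau_p$ for all its numberings. Then \eqref{eq:false} is false, and Section~\ref{sec:limit} produces a field $K$. The quantities $\chi,d_{ij},G_{ij},\Delta,\Delta_p,\tau_p$ define elements of $K$, for any numbering. We denote these elements by the same letters.

\begin{proposition}[Simplex obstruction]\label{prop:obstruction}
It is impossible that $\Delta$ and all the cross-ratios are quasi-units of $K$.
\end{proposition}

\begin{proof}
Assume that they are. By Proposition~\ref{prop:identities}, the $d_{ij}$ with $i\ne j$ are quasi-units. Choose $u_1,\dots,u_\ell$ as in Section~\ref{sec:laurent}, so that $d_{ij}=c_{ij}u^{m_{ij}}$ and $m_{01}=0$. Fix $p\ge5$. Both $\Delta$ and $\Delta_p$ are polynomials over $\QQ$ in the $d_{ij}$, so they lie in $\cR$. Lemma~\ref{lem:borel} applies to $\Delta$, and Proposition~\ref{prop:square} applies to $\Delta_p=\tau_p^2$. Since the $u_i$ are algebraically independent, we obtain identities in indeterminates $X_1,\dots,X_\ell$ over $K_0$:
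\begin{equation}\label{eq:formal}
\Delta(c_{ij}X^{m_{ij}})=cX^m,\qquad
\Delta_p(c_{ij}X^{m_{ij}})=\tilde cX^{\tilde m}S(X)^2 .
\end{equation}
Here $c\ne0$, and $\tilde cu^{\tilde m}=y^2$ for some $y\in K^*$.

We now specialize to real numbers. The identities \eqref{eq:formal}, together with $d_{ij}=c_{ij}u^{m_{ij}}$ and $\tilde cu^{\tilde m}=y^2$, amount to finitely many equations among finitely many nonzero elements of $K$. Choose $\nu$ for which the representing functions are nonzero and satisfy these equations. Choose a real point $x\in D_\nu$ which is not a zero or pole of any of them, nor a zero of $\delta$, nor a pole of any $B_i$. Evaluate the coefficients of \eqref{eq:formal} at $x$. For $\gamma\in\RR^\ell$ substitute
\[
X_k=u_{k,\nu}(x)e^{\gamma_ks},\qquad s\in\RR.
\]
The monomial $c_{ij}X^{m_{ij}}$ becomes $d_{ij,\nu}(x)e^{(m_{ij}\cdot\gamma)s}$, with $d_{ij,\nu}(x)>0$. By \eqref{eq:formal}, $\Delta(s)$ never vanishes. Moreover $\Delta_p(s)$ is $y_\nu(x)^2e^{(\tilde m\cdot\gamma)s}$ times the square of a real number. At $s=0$ the matrix $(G_{ij})_{1\le i,j\le3}$ is a nonsingular Gram matrix of real vectors, so it is positive definite. Lemma~\ref{lem:simplex} gives $m_{ij}\cdot\gamma=m_{01}\cdot\gamma=0$. As $\gamma$ is arbitrary,
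\[
d_{ij}\in K_0\qquad(i,j\in\{0,1,2,3,p\}).
\]

This holds for each $p\ge5$. If $p,k\ge5$ are distinct, the determinant of $(G_{ij})$ on the indices $1,2,3,p,k$ vanishes, because five vectors in $\cM^4$ are dependent. This is a quadratic equation over $K_0$ for $G_{pk}$, with leading coefficient $-\Delta\ne0$. Completing the square shows that $G_{pk}\in K_0$, and so $d_{pk}\in K_0$.

Hence all cross-ratios lie in $K_0$. By Proposition~\ref{prop:identities} so does $\tau_p^2$, and therefore $\tau_p$, for every numbering. Thus $h(w_i)=0$ for all $i$, contrary to Proposition~\ref{prop:height}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $n=6$ and $a_5=f$. If no absolute constant exists, choose a counterexample for each $C=\nu$ and form $K$. By their definition and by \eqref{eq:identities}, the cross-ratios and $\Delta$ are nonzero and have all their zeros and poles in $Z$. Since $(Z_\nu)$ is negligible, they are quasi-units. This contradicts Proposition~\ref{prop:obstruction}.
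\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collisions}\textup{(ii)}]
Let $n_0$ be the integer in \ref{E4}. Each cross-ratio belongs to a subfamily of $n_0$ functions, so it is enough to treat $n=n_0$. Suppose that no constant exists, and form $K$. All cross-ratios are again quasi-units. We shall find five members whose cross-ratios lie in $K_0$.

Extend $(d_{ij})$ to a symmetric matrix of order $n$ by setting $d_{44}=0$ and $d_{i4}=1$ for $i\ne4$. By \eqref{eq:identities}, $d_{ij}=\mu\epsilon_i\epsilon_j\Gamma_{ij}$, where $\epsilon_i=1/\Gamma_{i4}$ for $i\ne4$ and $\epsilon_4=1/\mu$. So this matrix has rank at most six, and the cross-ratios can be computed from it in place of $(\Gamma_{ij})$. Write $d_{ij}=c_{ij}u^{m_{ij}}$ for $i\ne j$, and order $\ZZ^\ell$ lexicographically.

Four indices $i<j<k<l$ have a separated, a crossing and a nested pairing, with respective weights
\[
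m_{ij}+m_{kl},\qquad m_{ik}+m_{jl},\qquad m_{il}+m_{jk}.
\]
Give the quadruple colour $0$ if the three weights are equal. Otherwise choose a pairing whose weight is strictly largest or strictly smallest, and let the colour record its type and which of these two cases occurs. There are seven colours. By \ref{E4}, there are $14$ indices all of whose quadruples have the same colour.

Suppose that this colour is not $0$. Reversing the order of $\ZZ^\ell$ if necessary, we may assume that one fixed type is always strictly largest. Consider a perfect matching of the $14$ indices with maximal total weight. Any two of its edges form a pairing of that type, since otherwise we could pair their endpoints again and increase the weight. Only one matching has this property. In terms of positions $1,\dots,14$ it consists, according to the type, of the edges
\[
\{2i-1,2i\},\qquad\{i,i+7\},\qquad\text{or}\qquad\{i,15-i\}\qquad(1\le i\le7).
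\]
Take the minor of $(d_{ij})$ whose rows are the left endpoints of this matching and whose columns are the right endpoints. Its terms are monomials which correspond to distinct perfect matchings, and exactly one has the highest exponent. By Lemma~\ref{lem:borel} this minor of order seven is nonzero, contradicting the rank bound.

The colour is therefore $0$, and the cross-ratios of these $14$ members lie in $K_0$. Renumber the family so that five of them are $a_0,\dots,a_4$. For this numbering $\Delta\in K_0$, and $\Delta\ne0$ by general position. So $\Delta$ is a quasi-unit, contrary to Proposition~\ref{prop:obstruction}.
\end{proof}

\section{Consequences and sharpness}\label{sec:examples}

\subsection{Entire targets and small targets}

\begin{proof}[Proof of Corollary~\ref{cor:picard}]
Put $a_4=\infty$ and $a_5=f$. There are no collisions, by Lemma~\ref{lem:collision}. For distinct $i,j\in\{1,2,3\}$ and real $s$, the function $s(a_i-a_0)+(a_j-a_0)$ has no zero. By \ref{E1}, for every $z\in\CC$ the quadratic polynomial
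\[
G_{ii}(z)s^2+2G_{ij}(z)s+G_{jj}(z)
\]
has no real root. Its roots are conjugate when $z$ is real. By continuity there is one root in each open half-plane for every $z$. These roots are entire functions of $z$, so they are constant by Liouville's theorem. As $G_{11}=1$, the matrix $G=(G_{ij})_{1\le i,j\le3}$ is constant. Hence $\cV=8\delta^3\Delta$ has no zero, and $Z=\varnothing$.

Theorem~\ref{thm:main} now shows that all $d_{ij}$ are rational. They have no zeros or poles, so they are constant, and then so is $\tau_5$. Let $b$ be induced by the entire stem $B$ defined by
\[
\langle B,X\rangle=\delta^{-1}\det(A_1-A_0,A_2-A_0,A_3-A_0,X).
\]
The vectors $A_1-A_0$, $A_2-A_0$, $A_3-A_0$, $B$ have Gram matrix $\delta\operatorname{diag}(G,\Delta)$. Their products with $A_5-A_0$ are $\delta G_{15},\delta G_{25},\delta G_{35},\delta\tau_5$. So the coordinates of $A_5-A_0$ in this basis are real constants.
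\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:five}]
Put $a_5=f$, and let $\Sigma(r)$ be the sum in the statement. Off the poles of the targets, the sets $Z(a_i,a_j)$ for $i<j\le4$ and $\{\cV=0\}$ are zero sets of fixed polynomials in the components of their stems. Hence $\Nb(r,Z)\le C_1\Sigma(r)+O(\log r)$ by \ref{E2}. By Theorem~\ref{thm:main} and Proposition~\ref{prop:identities}, the characteristics of the $G_{j5}$ and of $\tau_5$ are at most $C_2\Sigma(r)+O(\log r)$ outside a set of finite measure. Both constants are absolute. The vector $X=B_5-B_0$ solves the linear system
\begin{gather*}
\langle X,B_j-B_0\rangle=\delta G_{j5}\qquad(j=1,2,3),\\
\det(B_1-B_0,B_2-B_0,B_3-B_0,X)=\delta^2\tau_5,
\end{gather*}
whose determinant is $\delta^3\Delta\not\equiv0$. Cramer's rule, \ref{E2} and Lemma~\ref{lem:inversion} give the required bound, first for $f^\circ$ and then for $f$.
\end{proof}

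\begin{proof}[Proof of Corollary~\ref{cor:exact}]
In (ii) put $a_4=\infty$. If the targets are independent, Corollary~\ref{cor:five} excludes $f$ in both parts.

Let the targets be dependent, and assume first that $a_4=\infty$. By Lemma~\ref{lem:independence}, the vectors $A_j-A_0$ span a subspace of $\cM^4$ of dimension at most two. No nonzero vector of $\cM^4$ is orthogonal to itself. We can therefore choose nonzero $V,W\in\cM^4$ orthogonal to this subspace and to each other. After clearing poles, we may assume that they are holomorphic. Put $\alpha=\langle V,V\rangle$ and $\beta=\langle W,W\rangle$. For a real-symmetric entire function $g$, let $f$ have the stem
\[
F=A_0+\cos\bigl(g\sqrt{\alpha\beta}\bigr)V+\alpha\,\frac{\sin\bigl(g\sqrt{\alpha\beta}\bigr)}{\sqrt{\alpha\beta}}\,W .
\]
This is a moving version of the plane-omitting function of \cite{BW}. Both coefficients are even in $\sqrt{\alpha\beta}$, so they are holomorphic and real-symmetric. We have
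\[
\langle F-A_j,F-A_j\rangle=\alpha+\langle A_j-A_0,A_j-A_0\rangle\not\equiv0\qquad(0\le j\le3).
\]
Thus all five sets $Z(f,a_j)$ lie in a locally finite set which does not depend on $g$.

Take $g\not\equiv0$ with infinitely many positive zeros. The function $\cos(g\sqrt{\alpha\beta})=\langle F-A_0,V\rangle/\alpha$ is nonconstant and equals $1$ at the zeros of $g$ in $D$. These zeros may be as dense as we wish. By \ref{E2}, we can therefore make $T(r,f)$ grow faster than any prescribed increasing function. This proves (i) for $a_4=\infty$, and Lemma~\ref{lem:inversion} gives the general case. For (ii), take $V,W$ polynomial and $g(z)=z$. Then $f$ is transcendental and entire, and its collision sets are finite.
\end{proof}

\subsection{Seven functions with disjoint graphs}

\begin{proof}[Proof of Theorem~\ref{thm:collisions}\textup{(i)}]
Let $u(z)=\exp(\frac12\sin z)$. The entire function $\sigma=\frac34-(u-1)^2$ is positive on $\RR$. Choose an entire $\phi$ whose zeros are those of $\sigma$ in the upper half-plane, with the same multiplicities, and put $\phi^*(z)=\overline{\phi(\overline z)}$. The quotient $\sigma/(\phi\phi^*)$ is entire, zero-free and positive on $\RR$. It therefore equals $e^{2\psi}$ with $\psi$ real-symmetric and entire. Writing $\phi e^\psi=s_1+\mathrm is_2$ with $s_1,s_2$ real-symmetric and entire, we obtain $\sigma=s_1^2+s_2^2$.

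Let $\omega=(-1+\sqrt3\,\mathbf i)/2\in\HH$, and let $v$ have the stem
\[
V=\bigl(\tfrac12-u\bigr)+s_1\mathbf j+s_2\mathbf k.
\]
Consider the family
\[
1,\quad\omega,\quad\omega^2,\quad v,\quad v\omega,\quad v\omega^2,\quad\infty.
\]
We have $\langle V,V\rangle=u$, and right multiplication by $\omega$ is an isometry. It follows that, for distinct $j,k\in\{0,1,2\}$,
\begin{align*}
\Gamma(\omega^j,\omega^k)&=3,&\Gamma(v\omega^j,v\omega^k)&=3u,\\
\Gamma(v\omega^j,\omega^j)&=3u,&\Gamma(v\omega^j,\omega^k)&=\tfrac32 .
\end{align*}
So there are no collisions, and $\chi(v,\infty,1,\omega)=2u$ is transcendental.

The points $\omega^j$ affinely span the plane of $1,\mathbf i$. The vectors $(s_1\mathbf j+s_2\mathbf k)\omega^j$ span its orthogonal complement over $\cM$. Hence the seven lifts span $\cM^6$, and up to a factor they satisfy only one linear relation. This relation is
\[
\sum_{j=0}^2\widehat{v\omega^j}-\sum_{j=0}^2\widehat{\omega^j}=3(u-1)\,\widehat\infty .
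\]
None of its coefficients is zero, so any six lifts are linearly independent. By Lemma~\ref{lem:independence}, the family is in general position.
\end{proof}

\begin{remark}[All three parts of $Z$ are needed]
The last example shows that $\{\cV=0\}$ cannot be removed from $Z$ in Theorem~\ref{thm:main}. Constant targets and a transcendental $f$ show the same for the collisions with $f$. For the collisions among the targets, take $f=0$ and
\[
(a_0,\dots,a_4)=\bigl(1,\ \omega,\ \omega^2,\ \cos q+(\sin q)\mathbf i+\mathbf j,\ \infty\bigr).
\]
Here $\cV$ and all $\Gamma(f,a_j)$ are nonzero constants, whereas $\chi(a_0,\infty,a_3,f)=3-2\cos z$.
\end{remark}

\appendix
\section{External results}\label{app}

\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E1} \textbf{Zero criterion} \cite[Proposition~2.2]{BW}. A slice regular function with stem $A$ vanishes at some point $x+yJ$, $J^2=-1$, if and only if $\langle A,A\rangle$ vanishes at $x+\mathrm iy$.

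\item\label{E2} \textbf{First Main Theorem.} For a nonzero meromorphic function $g$ on $D$,
\[
T(r,1/g)=T(r,g)+O(\log r).
\]
Hence a fixed rational expression in $g_1,\dots,g_k$ has characteristic at most $C\sum_iT(r,g_i)+O(\log r)$, where $C$ depends only on the expression. A meromorphic function on $\CC$ with $T(r,g)=O(\log r)$ along an unbounded set of radii is rational.

\item\label{E3} \textbf{Lemma on the logarithmic derivative.} For a nonzero meromorphic function $g$ on $D$,
\[
m(r,g'/g)=O\bigl(\log^+T(r,g)+\log r\bigr)\quad\|.
\]

\item\label{E4} \textbf{Ramsey's theorem} \cite{Ramsey}. There is an integer $n_0$ such that, whenever the four-element subsets of a set of $n_0$ elements are given seven colours, some $14$ elements have all their four-element subsets of one colour.
\end{enumerate}

For $D=\CC$, \ref{E2} and \ref{E3} are in \cite[Chapters~1--2]{Hayman}. The exterior case reduces to this one. Choose $g_1$ meromorphic on $\CC$ with the same divisor as $g$ in $|z|\ge r_0$. Near this closed set, Laurent expansion gives $g/g_1=z^ke^{\phi_++\phi_-}$, where $k\in\ZZ$, $\phi_+$ is entire and $\phi_-$ is holomorphic at infinity. So $g$ is a meromorphic function on $\CC$ times $e^{\phi_-}$, and both $\phi_-$ and $\phi_-'$ are bounded on $|z|\ge r_0$.

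\end{document}
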